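\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\supp}{supp}

\title[Counting submanifolds with finite total curvature]{The number of diffeomorphism types of complete submanifolds in $\RR^{n+m}$ with bounded total curvature}
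\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ding and Zhang showed that complete minimal $n$-submanifolds of a fixed Euclidean space, $n\ge3$, fall into finitely many diffeomorphism types once their total curvature and volume growth are bounded. We show that the bound $\int|A|^n\le\Gamma$ alone, without minimality and without any condition on volume or codimension, leaves at most $\Gamma^{C(n)\Gamma}$ types for $\Gamma\ge2$. This rate is optimal already for minimal hypersurfaces. To see this, we prove that every closed manifold immersed in $\RR^{n+m}$ admits, after finitely many points are removed, a complete minimal immersion into $\RR^{n+m}$ with finite total curvature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{total curvature} of an immersed submanifold $M^n$ of $\RR^{n+m}$ with second fundamental form $A$ is the scale invariant integral $\int_M|A|^n$. When $M$ is complete and minimal, its finiteness forces $M$ to be a closed manifold with finitely many punctures. This is due to Chern and Osserman \cite{CO} for surfaces and to Anderson \cite{An} in general.

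Chodosh, Ketover and Maximo \cite{CKM} obtained finiteness of diffeomorphism types for embedded minimal hypersurfaces of dimension at most six under bounds on index and volume, and Song \cite{So} bounded the Betti numbers of closed ones of bounded area linearly in the index. Ding and Zhang \cite[Theorem 1.1]{DZ} treated immersions of any fixed codimension. They proved that for $n\ge3$ the complete minimal $M^n\subset\RR^{n+m}$ with $\int_M|A|^n\le\Gamma$ and $\vol(M\cap B_R(0))\le\Lambda R^n$ for all $R$ have at most $N(n,m,\Gamma,\Lambda)$ diffeomorphism types. Their proof is by contradiction and gives no estimate for this number.

More recently, Zhou \cite{Zhou} and Zhang \cite{Zhang} bounded the number of ends and the Betti numbers of a connected minimal $M$ linearly in $\Gamma$. By the monotonicity formula, this makes the volume hypothesis of \cite{DZ} redundant for connected $M$. Without minimality, Zhang bounds the number of ends and the $L^2$-Betti numbers, but he needs an assumption on the ends to bound the ordinary Betti numbers. The finiteness theorems of Langer \cite{La} and Breuning \cite{Br} for general closed immersions require bounds on the volume and on $\int|A|^p$ for some $p>n$.

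We remove minimality, the volume bound and the dependence on the codimension, and we determine how fast the number of types grows. Let $N(n,\Gamma)$ be the number of diffeomorphism types of connected $n$-manifolds, compact or not, which admit a complete immersion into some Euclidean space with $\int|A|^n\le\Gamma$. Let $N_{\min}(n,\Gamma)$ count those for which the immersion can be taken to be a minimal hypersurface of $\RR^{n+1}$.

\begin{theo}\label{main}
For every $n\ge3$ there are positive constants $c,C,\Gamma_0$, depending only on $n$, such that
\[
\Gamma^{c\Gamma}\le N_{\min}(n,\Gamma)\le N(n,\Gamma)\le\Gamma^{C\Gamma}\qquad\text{for all }\Gamma\ge\Gamma_0 .
\]
The last inequality holds for all $\Gamma\ge2$.
\end{theo}

The upper bound comes from a structure theorem.

\begin{theo}\label{structure}
Let $M^n$, $n\ge3$, be a complete connected immersed submanifold of $\RR^{n+m}$ with $\int_M|A|^n\le\Gamma<\infty$. Then $M$ is diffeomorphic to $\overline M\setminus S$, where $S$ has at most $C(n)(1+\Gamma)$ points and $\overline M$ is a closed manifold carrying a metric with
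\[
|\sec|\le1,\qquad \inj\ge1,\qquad \vol\le C(n)(1+\Gamma).
\]
\end{theo}

Taking the nerve of a cover of $\overline M$ by convex balls, we see in particular that the Betti numbers of $M$ over any field are at most $C(n)(1+\Gamma)$, with no assumption on the ends. Connectedness cannot be dropped, as unions of planes show. Nor can $\int|A|^n$ be replaced by $\int|A|^p$ with $p\neq n$, which a dilation makes small on any closed submanifold.

The lower bound comes from a converse to Anderson's compactification theorem.

\begin{theo}\label{realize}
Let $X^n$, $n\ge3$, be a closed connected manifold which can be immersed in $\RR^{n+m}$. Then there is a finite set $S\subset X$ such that $X\setminus S$ admits a complete minimal immersion into $\RR^{n+m}$ with finite total curvature.
\end{theo}

These examples are only immersed, and we claim no lower bound for embedded minimal hypersurfaces.

Without minimality, small total curvature gives no pointwise curvature estimate. We show that it still gives flatness in the sense of Reifenberg \cite{Re}; compare Semmes \cite{Se} for embedded hypersurfaces. We then smooth the immersion by Reifenberg's averaged projections, in the form used in \cite{DT}, applied from small scales to large ones. The decomposition into necks and thick parts follows the pattern of \cite{AC,CKM,DZ}, but we replace induction on bubbles by a flux count, which bounds the thick part linearly. Theorem \ref{realize} is a gluing construction. Attaching catenoidal ends to a minimal hypersurface is an idea of Fakhi and Pacard \cite{FP}. Here the initial submanifold is arbitrary, and the fluxes of many catenoids cancel its mean curvature. The count of coverings that completes the proof is that of Burger, Gelander, Lubotzky and Mozes \cite{BGLM}.

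\subsection{Outline of the paper}
\begin{itemize}
\item \S\ref{s2} fixes notation and derives flatness from small total curvature.
\item \S\ref{s3} replaces the immersion by one with pointwise curvature bounds.
\item \S\ref{s4} proves Theorem \ref{structure} and the upper bound in Theorem \ref{main}.
\item \S\ref{s5} proves Theorem \ref{realize} and the lower bound.
\end{itemize}
Two lemmas of a standard nature are proved in the appendices.

\section{Notation and Preliminaries}\label{s2}

\subsection{Definitions and basic notation}
Throughout, $n\ge3$ and $f:M^n\to\RR^{n+m}$ is a smooth immersion of a connected manifold without boundary whose induced metric is complete. From now on $d$ is the intrinsic distance, $B_s(x)$ is an \emph{intrinsic} open ball, and $|E|$ is the volume of $E$. We write $D_s$ for the ball of radius $s$ about the origin of an $n$-plane, and $\omega_n=|D_1|$. Linear $n$-planes are identified with their orthogonal projections and compared in the operator norm. The tangent plane at $x$ is $P(x)$, so that $\|\nabla_vP\|\le|A||v|$. We fix a smooth function $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$.

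In \S\S\ref{s2}--\ref{s4}, the constants $c,C>0$ depend only on $n$ and on any indicated parameters. They never depend on $m$.

We use two standard facts about complete manifolds with bounded sectional curvature. A lower bound for the volumes of unit balls gives a lower bound for the injectivity radius \cite{CGT}. Pointed sequences with uniform bounds of this kind subconverge in the $C^{1,\alpha}$ Cheeger--Gromov sense \cite{Pe}.

\subsection{Flatness estimates}
Put $\theta=6^{-n}/4$. We call a pair $(p,s)$ \emph{good} if
\[
(1-\theta)\omega_ns^n\le|B_s(p)|\le(1+\theta)\omega_ns^n .
\]

\begin{lemm}\label{limit}
Let $f_j:M_j\to\RR^{n+m_j}$ be complete immersions with $f_j(x_j)=0$ and $\int_{B_{100}(x_j)}|A|^n\to0$. Suppose that $(p,s)$ is good for all $p\in B_{100}(x_j)$ and $s\le1$. Then there are $n$-planes $P_j$ such that the maps $y_j=P_jf_j$ satisfy:
\begin{enumerate}
\item $|y_j(p)-y_j(q)|-d(p,q)\to0$ uniformly on $B_4(x_j)$, and $y_j(B_s(x_j))$ is $o(1)$-dense in $D_s$ for $s\le4$;
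\item $|B_s(x_j)|\to\omega_ns^n$ uniformly for $s\le4$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $B_s=B_s(x_j)$. By goodness and chaining along geodesics, the balls $B_{90}$ have bounded volume and are uniformly totally bounded. Hence $\int_{B_{90}}|A|\to0$, and $\int_{B_{40}}d(p,q)^{1-n}dp\le C$ for $q\in B_{90}$. By Fubini's theorem,
\[
I_j(p)=\int_{B_{40}(p)}|A|(q)\,d(p,q)^{1-n}\,dq
\]
tends to zero in $L^1(B_{40})$. Choose $t_j\downarrow0$ so slowly that $t_j^{-1}\int_{B_{90}}|A|\to0$ and that $G_j=\{p\in B_{40}:I_j(p)\le t_j^2\}$ satisfies $|B_{40}\setminus G_j|\to0$. By the lower volume bound, $G_j$ is $o(1)$-dense in $B_{30}$.

\emph{Step 1: a large graph through each $p\in G_j$.}
On the open set $\{\|P-P(p)\|<t_j\}$, the map $P(p)(f_j-f_j(p))$ is a local diffeomorphism which multiplies lengths by factors in $[1-t_j,1]$. For each unit vector $e$ in $P(p)$, lift the ray $\sigma\mapsto\sigma e$ to this set, starting at $p$, on a maximal interval $[0,\ell(e))\subset[0,20)$. The lifts form a smooth section $\psi$ over a star-shaped open set $\Omega\subset D_{20}$, and
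\begin{equation}\label{sheet}
|w|\le d(p,\psi(w))\le(1-t_j)^{-1}|w| .
\end{equation}
If $\ell(e)<20$, then by completeness the lift reaches a point where $\|P-P(p)\|=t_j$. Thus $t_j\le2\int_0^{\ell(e)}|A|(\psi(\sigma e))\,d\sigma$. Integrate this over all such $e$. Since $\psi$ is injective with Jacobian at least one, these directions have measure at most $CI_j(p)/t_j\le Ct_j$. So $|D_{20}\setminus\Omega|\le Ct_j$, and the graph $\Sigma_p=\psi(\Omega)$ satisfies
\begin{equation}\label{sheetvol}
|\Sigma_p\cap B_s(p)|\ge\omega_ns^n-Ct_j\qquad(s\le20).
\end{equation}

If $p,q\in G_j$ and $d(p,q)\le c$ with $c$ small, then \eqref{sheetvol} with $s=\frac12$ and the goodness of $(p,\frac12+c)$ force $\Sigma_p$ and $\Sigma_q$ to meet. Hence $\|P(p)-P(q)\|\le2t_j$. By chaining, there is a plane $P_j$ with
\begin{equation}\label{tilt}
\|P-P_j\|\le Ct_j\quad\text{on }G_j\cap B_{25}.
\end{equation}

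\emph{Step 2: distances.}
It suffices to prove (1) and (2) along subsequences. So let $(\overline{B_{50}},d,x_j)$ converge in the Gromov--Hausdorff sense to $(Y,d,x)$, and let $y_j$ converge to a $1$-Lipschitz map $y:Y\to\RR^n$. We claim that for $p\in B_{20}(x)$:
\begin{itemize}
\item[(a)] for each $w\in D_{20}$ there is $q$ with $y(q)=y(p)+w$ and $d(p,q)=|w|$;
\item[(b)] if $0<d(p,q)\le\frac12$, then $y(p)\ne y(q)$.
\end{itemize}
Claim (a) follows from \eqref{sheet}, \eqref{tilt} and $|D_{20}\setminus\Omega|\to0$. Suppose that (b) fails with $d(p,q)=a$, and take $G_j\ni p_j\to p$ and $q_j\to q$. On $B_{a/3}(q_j)$ we have $d(p_j,\cdot)\ge2a/3-o(1)$ and $|y_j-y_j(p_j)|\le a/3+o(1)$. On $\Sigma_{p_j}$ these two functions agree up to $o(1)$. So the two sets are disjoint, and the goodness of $(p_j,2a)$ gives
\[
(1+\theta)(2a)^n\ge(2a)^n+(1-\theta)(a/3)^n .
\]
This contradicts the choice of $\theta$.

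Let $p,q\in B_{19}(x)$ with $d(p,q)\le\frac14$. By (b), the point given by (a) for $w=y(q)-y(p)$ is $q$ itself. Hence $y$ maps $B_{1/8}(p)$ isometrically onto a Euclidean ball for every $p\in B_{18}(x)$. Lifting rays from $x$ gives a locally isometric section of $y$ over $D_{15}$. It preserves distances, because both it and $y$ are $1$-Lipschitz. Its image is all of $B_{15}(x)$, because $y$ sends minimizing geodesics from $x$ to straight segments. This proves (1).

\emph{Step 3: volumes.}
By \eqref{tilt}, a fixed Lipschitz cutoff of $\|P-P_j\|/t_j$ gives a function $0\le\chi_j\le1$ which equals $1$ on $G_j\cap B_{25}$, is supported where $\|P-P_j\|\le Ct_j$, and has $\int_{B_{25}}|\nabla\chi_j|\to0$. For $w\in D_9$ put
\[
v_j(w)=\sum_{p\in B_{10},\ y_j(p)=w}\chi_j(p).
\]
By Step 2, $y_j(\partial B_{10})$ misses $\overline{D_9}$. So $v_j$ is locally Lipschitz, and the area formula gives $\int v_j\le C$ and $\int|\nabla v_j|\le2\int_{B_{10}}|\nabla\chi_j|\to0$. Moreover $v_j$ is an integer outside $y_j(B_{10}\setminus G_j)$, a set whose measure tends to zero. By the Poincar\'e inequality, a subsequence converges in $L^1$ to a constant integer $k$. The area formula and Step 2 now give $|B_s|\to k\omega_ns^n$ for $s\le4$, uniformly by monotonicity in $s$. Since $(x_j,1)$ is good, $k=1$.
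\end{proof}

The volume hypothesis is removed by point picking.

\begin{prop}\label{flat}
For every $\delta>0$ there is $\eps=\eps(n,\delta)>0$ with the following property. If $\int_{B_R(x)}|A|^n\le\eps$ and $s\le R/200$, then $(x,s)$ is good,
\[
|f(p)-f(q)|\ge d(p,q)-\delta s\qquad\text{for }p,q\in B_s(x),
\]
and there is an $n$-plane $T(x,s)$ such that $f(B_s(x))-f(x)$ is within Hausdorff distance $\delta s$ of $D_s\subset T(x,s)$.
\end{prop}

\begin{proof}
Let $R=1$. Let $\sigma(p)$ be the largest $s\le1$ such that $(p,s')$ is good for all $s'\le s$. It has a positive lower bound on compact sets, so
\[
\mu=\inf_{p\in B_1(x)}\frac{\sigma(p)}{1-d(x,p)}>0 .
\]
Suppose that $\mu<1/100$. Choose $p$ with $\sigma(p)<2\mu\ell$, where $\ell=1-d(x,p)$, and put $s_0=\mu\ell/2$. On $B_{100s_0}(p)\subset B_{\ell/2}(p)$ we have $\sigma\ge s_0$. For small $\eps$, Lemma \ref{limit}(2) at scale $s_0$ gives $\sigma(p)\ge4s_0=2\mu\ell$, a contradiction.

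Thus $\sigma\ge1/200$ on $B_{1/2}(x)$, and Lemma \ref{limit} applies at $x$ at every scale $s\le1/200$. The assertions follow from part (1) of that lemma, since $|f_j-y_j|^2\le d(x_j,\cdot)^2-|y_j|^2$.
\end{proof}

\section{Geometry of Submanifolds with Finite Total Curvature}\label{s3}

We first locate the places where curvature concentrates.

\begin{lemm}\label{vitali}
Let $\int_M|A|^n\le\Gamma$ and $\eps>0$. There are points $x_1,\dots,x_Q$ and numbers $r_i>0$, with $1\le Q\le1+\Gamma/\eps$, such that $r=\min_i(r_i+d(x_i,\cdot))$ satisfies $\int_{B_{r(x)/3}(x)}|A|^n\le\eps$ for all $x$.
\end{lemm}

\begin{proof}
If $\int_M|A|^n\le\eps$, any single point will do. Otherwise let $e(x)$ be the largest radius with $\int_{B_{e(x)}(x)}|A|^n=\eps$. The function $e$ is positive, $1$-Lipschitz and proper. Successively choose $x_i$ to minimize $e$ among the points $x$ for which $B_{e(x)}(x)$ misses the balls already chosen, and put $r_i=e(x_i)$. The process stops after at most $\Gamma/\eps$ steps. Given $x$, let $B_{r_i}(x_i)$ be the first chosen ball which meets $B_{e(x)}(x)$. Then $r_i\le e(x)$, and so $r(x)\le3e(x)$.
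\end{proof}

\begin{theo}\label{smooth}
For every $\delta>0$ there is $\eps=\eps(n,\delta)>0$ with the following property. If $\int_M|A|^n\le\Gamma$, then there are a complete immersion $F:M\to\RR^{n+m}$, points $x_1,\dots,x_Q$ with $Q\le1+\Gamma/\eps$, and numbers $r_i>0$ such that
\begin{equation}\label{tame}
\rho|A_F|+\rho^2|\nabla A_F|\le\delta,\qquad\text{where }\rho=\min_i\big(r_i+d_F(x_i,\cdot)\big).
\end{equation}
Here $d_F$ is the intrinsic distance induced by $F$.
\end{theo}

\begin{proof}
It suffices to obtain \eqref{tame} with $C\delta$ in place of $\delta$, for small $\delta$. Take $\eps$ from Proposition \ref{flat} and $r$ from Lemma \ref{vitali}. The proposition then applies to $(x,s)$ whenever $s\le r(x)/600$. It implies that the planes $f(x)+T(x,s)$ at nearby points and comparable scales are $C\delta$-close at scale $s$, since they approximate a common set which is close to an $n$-disc.

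\emph{Step 1: the construction.}
Put $c_1=10^{-7}$. Choose a positive $1$-Lipschitz function $b\le c_1r/10$ so small that $b(x)|A|+b(x)^2|\nabla A|\le\delta$ on $B_{100b(x)}(x)$ for all $x$. For $k\in\ZZ$ let
\[
s_k=2^k,\qquad W_k=\{x:\ b(x)/10\le s_k\le c_1r(x)\},
\]
and let $Z_k$ be a maximal $s_k$-separated subset of $W_k$. For $a\in Z_k$, let $\Pi_a$ be the nearest point projection onto $f(a)+T(a,100s_k)$, and let $\lambda_a(z)=\vartheta(|z-f(a)|/s_k)$. Fix a smooth function $\beta(t)\ge\max(t,\frac12)$ with $\beta(t)=t$ for $t\ge1$. For $x\in M$ define
\[
\Phi_{k,x}(z)=z+\frac{\sum_a\lambda_a(z)(\Pi_az-z)}{\beta\big(\sum_a\lambda_a(z)\big)},\qquad z\in\RR^{n+m},
\]
where $a$ runs over $Z_k\cap B_{10s_k}(x)$. By goodness there are at most $C$ terms, and there are none if $20s_k<b(x)$. Put $f_k(x)=f(x)$ for such $k$, and recursively $f_{k+1}(x)=\Phi_{k,x}(f_k(x))$.

The point $f_{k+1}(x)$ is a convex combination of $f_k(x)$ and the points $\Pi_af_k(x)$. Also $\Pi_a$ is $1$-Lipschitz and $|\Pi_af(x)-f(x)|\le100\delta s_k$. By induction,
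\begin{equation}\label{drift}
|f_k-f|\le100\delta s_k .
\end{equation}
With Proposition \ref{flat}, this gives $\lambda_a(f_k(x))=0$ when $4s_k\le d(a,x)\le20s_k$. Hence $f_{k+1}=\Phi_{k,x}\circ f_k$ in a neighborhood of $x$. Moreover $f_{k+1}=f_k$ near $x$ unless $d(x,W_k)\le5s_k$, in which case $k$ lies in
\[
J(x)=\{k:\ b(x)/15\le s_k\le2c_1r(x)\}.
\]
Only finitely many steps affect a given compact set, so $F=\lim_{k\to\infty}f_k$ is smooth. Note that $x\in W_k$ for all $k\in J(x)$ except possibly the first and the last.

\emph{Step 2: curvature.}
Fix $x$ and $k\in J(x)$. Move $f(x)$ to the origin, dilate by $s_k^{-1}$, and write $z=(z',z'')\in T\oplus T^\perp$ with $T=T(x,100s_k)$. By the closeness of the planes,
\begin{equation}\label{model}
\Phi_{k,x}(z)=\big(z',(1-\Lambda(z))z''\big)+O(\delta)\quad\text{in }C^3(\{|z|\le1\}),
\end{equation}
where $\Lambda=\sum\lambda_a/\beta(\sum\lambda_a)$ is bounded in $C^3$. If $x\in W_k$, then $\Lambda\equiv1$ on this ball. Derivatives are measured in operator norms, so the constants do not depend on $m$.

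Suppose that the germ of $f_k$ at $x$ parametrizes a graph over $T$, and let $E_k$ be the norm of the $3$-jet of the graph function at the point corresponding to $x$. If $E_k\le1$, then \eqref{model} shows that the germ of $f_{k+1}$ is again an immersion and a graph, with
\[
E_{k+1}\le C(E_k+\delta)\ \text{ in general},\qquad E_{k+1}\le C\delta\ \text{ if }x\in W_k .
\]
For the first $k\in J(x)$ we have $f_k=f$ near $x$, and $E_k\le C\delta$ by the choice of $b$. The weaker estimate is needed at most twice, so $E_{k+1}\le C\delta$ for all $k\in J(x)$. Thus $F$ is an immersion, its tangent plane at $x$ is $C\delta$-close to $T(x,c_1r(x))$, and with \eqref{drift} we get
\begin{equation}\label{Fbound}
r^{-1}|F-f|+r|A_F|+r^2|\nabla A_F|\le C\delta .
\end{equation}

\emph{Step 3: distances.}
Let $s=c_1r(x)$. On $B_s(x)$ the map $y=T(x,s)(F-f(x))$ is a local diffeomorphism, almost isometric for the metric of $F$, and $\big||y|-d(x,\cdot)\big|\le C\delta s$. So every path from $x$ which leaves $B_s(x)$ has $F$-length at least $s/2$. As $r\ge\min r_i$, the immersion $F$ is complete.

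The map $y$ is also proper over $D_{s/2}$, hence a trivial covering there. The connected set $B_{s/4}(x)$ lies in one sheet, so $d_F(x,\cdot)\le s$ on it. Now let $i$ realize the minimum defining $r(x)$. Along a minimizing geodesic from $x$ to $x_i$, the function $r$ decreases with unit speed. Following it in steps of length $c_1r/5$ and summing a geometric series, we find $d_F(x,x_i)\le5r(x)$. Hence $\rho\le6r$, and \eqref{Fbound} gives the result.
\end{proof}

\section{Finiteness of Topology}\label{s4}

In this section $F$ is any complete immersion satisfying \eqref{tame}, and all geometric quantities refer to $F$ and its metric $g$. The small constant $\delta$ is fixed in the proof of Proposition \ref{count}.

\subsection{Necks and tubes}
Let $\hat d$ and $\hat B_L$ be the distance and the balls of the complete metric $\rho^{-2}g$. By \eqref{tame},
\begin{equation}\label{Plip}
\|P(p)-P(q)\|\le\delta\,\hat d(p,q).
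\end{equation}
Also, each $x$ has a neighborhood which is a graph over $D_{\rho(x)/2}\subset P(x)$, with $C^3$ norm at most $C\delta$ after dilation by $\rho(x)^{-1}$. Norms of functions are taken in these rescaled charts. Let $Z$ be a maximal $10^{-2}$-separated set for $\hat d$. A ball $\hat B_L$ contains at most $C(L)$ points of $Z$. Let $\{\varphi_a\}_{a\in Z}$ be a partition of unity, bounded in $C^3$, with $\supp\varphi_a\subset\hat B_{1/10}(a)$.

Let $\eta=\eta(n)$ be small enough for the rest of this subsection, and let $\delta\le\eta^2$. Mollify $\log\rho$ at radius $\eta$ in the chart at each $a$, and patch the results with the $\varphi_a$. This gives a smooth function $h$ with
\[
|h-\log\rho|\le C\eta,\qquad\rho|\nabla h|\le2,\qquad\|dh\|_{C^2}\le C(\eta).
\]
The metric $\hat g=e^{-2h}g$ is uniformly equivalent to $\rho^{-2}g$ and has bounded $C^2$ coefficients in our charts. So it has $|\sec|\le C(\eta)$ and $\inj\ge c(\eta)$.

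We call $x$ a \emph{neck point} if there are a vector $z$ in the plane $P(x)$ and an open set $U\ni x$ such that $y=(P(x)F-z)/\rho(x)$ maps $U$ diffeomorphically onto $\{e^{-10}<|y|<e^{10}\}$ and
\begin{equation}\label{neck}
\big|\log\rho-\log\rho(x)-\log|y|\big|\le\eta^2\quad\text{on }U.
\end{equation}
By \eqref{tame}, $U$ is then a graph of slope at most $C\delta$. Mollifying \eqref{neck} shows that $h-\log\rho(x)$ is $C\eta$-close to $\log|y|$ in $C^1$ on $\{e^{-9}<|y|<e^9\}$. Put $\omega_x=y/|y|$. Then $(\omega_x,h)$ maps a neighborhood $V_x$ of $x$ diffeomorphically onto $\Sp\times(h(x)-5,h(x)+5)$. In this \emph{neck chart}, $\hat g$ is uniformly equivalent to the product metric and has bounded $C^2$ coefficients. The slices of the chart are components of level sets of $h$, and we call them \emph{leaves}.

Suppose that two neck charts, with maps $y$ and $y'$, share a leaf. Near it, $y'=\lambda Oy+w+O(\delta)$ in $C^1$, where $\lambda=\rho(x)/\rho(x')$, $O\in O(n)$ and $w\in\RR^n$. Since the leaf surrounds the origin, \eqref{neck} forces $|w|\le C\eta^2$. A diffeomorphism of $\Sp$ which is $C^1$-close to $O$ is isotopic to $O$. Hence
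\begin{equation}\label{isotopy}
\text{on a common leaf, $\omega_{x'}\circ\omega_x^{-1}$ is isotopic to an element of $O(n)$.}
\end{equation}

Let $\cT$ be the union of the sets $V_x\cap\{|h-h(x)|<1\}$ over all neck points $x$, and let $\cK=M\setminus\cT$. The components of $\cT$ are called \emph{tubes}. The leaf space of a tube is a connected Hausdorff $1$-manifold on which $h$ is a local diffeomorphism. So each tube is a product $\Sp\times(h_-,h_+)$ with second coordinate $h$. Here $-\infty<h_-<h_+\le\infty$, because $\rho\ge\min r_i$. On $\cT$ we have $\rho|\nabla h|\ge\frac12$. Following gradient lines of $h$, we see that at a point $p$ of a tube
\begin{equation}\label{depth}
\tfrac12\,\hat d(p,\cK)\le\min\{h(p)-h_-,\,h_+-h(p)\}\le2\,\hat d(p,\cK).
\end{equation}

\subsection{The size of $\cK$}
The count rests on the fact that $\rho^{2-n}$ is almost subharmonic away from the points $x_i$, and almost harmonic on large regions only along necks.

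\begin{lemm}\label{blow}
Let $F_j$ satisfy \eqref{tame} with $\delta_j\to0$. Let $p_j\in M_j$ have $\hat d$-distance tending to infinity from the points $x_i$ of $M_j$, and normalize so that $\rho_j(p_j)=1$ and $F_j(p_j)=0$. Then a subsequence of $(M_j,g_j,p_j,\rho_j,P(p_j)F_j)$ converges to a connected pointed manifold $(Y,g)$ with a positive $1$-Lipschitz function $\rho$ and a local isometry $y:Y\to\RR^n$. The metric $\rho^{-2}g$ is complete, and:
\begin{enumerate}
\item $\rho^{2-n}$ is subharmonic.
\item If $\rho=|y-z|$ for some $z\in\RR^n$, then $y$ is a diffeomorphism onto $\RR^n\setminus\{z\}$, and $p_j$ is a neck point for large $j$.
\item The hypothesis of (2) holds if $\rho^{2-n}$ is harmonic, and also if $\hat d(p_j,\cK_j)\to\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
Apply Cheeger--Gromov compactness to $\hat g_j$, and then the Arzel\`a--Ascoli theorem. Locally, $g_j$, $h_j$ and $P(p_j)F_j$ converge in $C^1$, and $\rho_j$ converges uniformly. The limit map $y$ is a local isometry by \eqref{Plip}.

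Let $q\in Y$ and $q_j\to q$. Join $q_j$ by a minimizing geodesic to a point $x_i$ which realizes $\rho_j(q_j)$. Along it $\rho_j$ decreases with unit speed, and its length for $\rho_j^{-2}g_j$ tends to infinity. In the limit we get a geodesic $\sigma:[0,\rho(q))\to Y$ from $q$ with $\rho(\sigma(t))=\rho(q)-t$. Let $z(q)$ be the far endpoint of the segment $y\circ\sigma$.

Since $\rho$ is $1$-Lipschitz and $\rho^{-2}g$ is complete, $y$ has an inverse branch through $q$ on the Euclidean ball of radius $\rho(q)$ about $y(q)$. This branch contains $\sigma$. Hence on it
\[
\rho\le|y-z(q)|,\quad\text{with equality at }q .
\]
So $\rho^{2-n}$ is touched from below at every point by a harmonic function, which gives (1).

In the situation of (2), $y$ is a local isometry from the complete manifold $(Y,\rho^{-2}g)$ to the cylinder $(\RR^n\setminus\{z\},|y-z|^{-2}dy^2)$. It is therefore a covering, and a diffeomorphism because $n\ge3$. The $C^1$ convergence then shows that $p_j$ is a neck point.

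If $\rho^{2-n}$ is harmonic, the strong maximum principle gives $\rho=|y-z(q)|$ near $q$, and analyticity extends this to $Y$. If $\hat d(p_j,\cK_j)\to\infty$, then every fixed ball $\hat B_R(p_j)$ eventually lies in one tube. Given $q,q'\in Y$ and a large $L$, the geodesics from $q_j$ and $q_j'$ both cross the leaf of this tube at height $h_j(p_j)-L$. On that leaf $\rho_j\le Ce^{-L}$, and its $g_j$-diameter is at most $Ce^{-L}$. Thus $|z(q)-z(q')|\le Ce^{-L}$, and $z(q)$ is independent of $q$.
\end{proof}

For a compactly supported function $\varphi$ define the scale invariant quantity
\[
\nu(\varphi)=\int_M\rho^{1-n}\ang{\nabla\rho,\nabla\varphi}=\frac1{n-2}\int_M\rho^{2-n}\Delta\varphi .
\]
Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[1,\infty)$. The \emph{flux} of a tube at a height $s\in[h_-+2,h_+-2]$ is
\[
\cF(s)=\int_{\text{tube}}\rho^{1-n}\ang{\nabla\rho,\nabla(\zeta(h-s))}.
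\]
We always have $|\cF(s)|\le C$.

\begin{lemm}\label{local}
There are $L_0,c_0>0$ depending only on $n$, and for each $\tau\in(0,1)$ there is $L(\tau)$, such that the following hold when $\delta\le\delta(n,\tau)$.
\begin{enumerate}
\item $\cK$ is compact.
\item If $p\in\cK$, then $\hat B_{L_0}(p)$ contains some $x_i$, or some $a\in Z$ with $\nu(\varphi_a)\ge c_0$.
\item If $\hat B_{L(\tau)}(p)$ contains no $x_i$, then $\nu(\varphi)\ge-\tau\|\varphi\|_{C^2}$ for all $\varphi\ge0$ supported in $\hat B_1(p)$.
\item If $\hat B_{L(\tau)}(p)$ contains no $x_i$ and misses $\cK$, then the tube through $p$ satisfies $|\cF(h(p))-n\omega_n|\le\tau$.
\end{enumerate}
\end{lemm}

\begin{proof}
Each part is proved by applying Lemma \ref{blow} to a sequence of counterexamples. The integrals $\nu$ and $\cF$ pass to the limit, since $d\rho_j$ converges weakly-$*$ in $L^\infty_{\rm loc}$ and the test functions subconverge in $C^1$.

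(1) Translate so that $F(x_1)=0$. The function $\rho-d(x_1,\cdot)$ is bounded. So along unit speed minimizing geodesics $\sigma$ from $x_1$ we have
\[
\tfrac{d}{dt}\ang{F,\sigma'}=1+\ang{F,A(\sigma',\sigma')}\ge1-2\delta
\]
for all large $t$, as in \cite{An}. Hence $(1-4\delta)\rho\le|PF|\le(1+\delta)\rho$ outside a compact set. If $\cK_j$ is not compact, choose $p_j\in\cK_j$ so far out that these inequalities hold on $\hat B_j(p_j)$ and that this ball contains no $x_i$. By \eqref{Plip}, the limit has $\rho=|y-z|$ for some $z$. Then $p_j$ is a neck point, which is impossible in $\cK_j$.

(2) Take counterexamples with $L_0=j$ and $c_0=1/j$. In the limit, the nonnegative measure $\Delta\rho^{2-n}$ is nonpositive on each member of a partition of unity. So it vanishes, and again $p_j$ is a neck point.

(3) This follows from Lemma \ref{blow}(1).

(4) By Lemma \ref{blow}(3), the limit is $\RR^n\setminus\{z\}$ with $\rho=|y-z|$. There $\rho^{1-n}\nabla\rho$ is divergence free and has flux $n\omega_n$.
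\end{proof}

\begin{prop}\label{count}
If $\delta=\delta(n)$ is small enough, then the number $J$ of points of $Z$ within $\hat d$-distance $1$ of $\cK$ is at most $CQ$. The number of tubes with $h_+-h_->3$ is also at most $CQ$.
\end{prop}

\begin{proof}
By Lemma \ref{local}(1), $J$ is finite. The slabs $\{h_-+1<h<h_-+2\}$ of the tubes with $h_+-h_->3$ are disjoint and have $\hat g$-volume at least $c$. By \eqref{depth} they lie within distance $4$ of $\cK$. So there are at most $C_1J$ such tubes, with $C_1=C_1(n)$.

Call $a\in Z$ \emph{positive} if $\hat d(a,\cK)\le L_0$ and $\nu(\varphi_a)\ge c_0$. By Lemma \ref{local}(2), there is $c_2=c_2(n)>0$ with
\begin{equation}\label{pos}
\sum_{a\text{ positive}}\nu(\varphi_a)\ge c_2J-c_0Q .
\end{equation}
Choose $\tau_1\in(0,1)$ with $2C_1\tau_1\le c_2/4$, and put $L=2L(\tau_1)+2L_0+10$. Call a tube \emph{long} if $h_+-h_->4L$. Define
\[
\chi=1-\zeta(h-h_--L)+\zeta(h-h_++L)
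\]
on each long tube, omitting the last term if $h_+=\infty$, and put $\chi=1$ elsewhere. By \eqref{depth}, $\chi=1$ within distance $L_0+1$ of $\cK$, and $\chi$ is supported within distance $4L$ of $\cK$. In particular $\chi$ has compact support, and $\chi\varphi_a\ne0$ for at most $C(L)J$ points $a$. We estimate $\nu(\chi)$ in two ways.

First, $\nu(\chi)$ is the sum over the long tubes of $\cF(h_+-L)-\cF(h_-+L)$, with the first term omitted if $h_+=\infty$. By volume comparison, at most $C(L)Q$ of the leaves at these heights come within distance $L$ of some $x_i$. Lemma \ref{local}(4) applies to all the others. Hence
\begin{equation}\label{upper}
\nu(\chi)\le2\tau_1C_1J+C(L)Q\le\tfrac14c_2J+CQ .
\end{equation}

Second, $\nu(\chi)=\sum_a\nu(\chi\varphi_a)$. We have $\|\chi\varphi_a\|_{C^2}\le C$, so each term is at least $-C$. For positive $a$ we have $\chi\varphi_a=\varphi_a$. Given $\tau_2$, Lemma \ref{local}(3) shows that all but $C(\tau_2)Q$ of the other terms are at least $-C\tau_2$. With \eqref{pos} this gives
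\[
\nu(\chi)\ge c_2J-C(L)\tau_2J-C(\tau_2)Q .
\]
Choose $\tau_2$ with $C(L)\tau_2\le c_2/4$, and finally choose $\delta$ so that Lemma \ref{local} holds for $\tau_1$ and $\tau_2$. Comparing with \eqref{upper}, we obtain $J\le CQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Apply Theorem \ref{smooth} with the $\delta$ of Proposition \ref{count}, so that $Q\le C(1+\Gamma)$. Keep the constant $L$ of the last proof. Delete from every long tube the part $\{h_-+L<h<h_+-L\}$. By Proposition \ref{count} and \eqref{depth}, what remains is compact, has $\hat g$-volume at most $CQ$, and has at most $CQ$ boundary leaves. Each boundary leaf has a collar of unit width in a neck chart. On this collar we interpolate between $\hat g$ and the product metric with a fixed cutoff function.

Consider a long tube with $h_+<\infty$, and fix a level preserving trivialization of it. On each leaf consider the map $\omega_x$, up to isotopy and composition with $O(n)$. By \eqref{isotopy} this class does not depend on the chart. It is locally constant in the height, and therefore constant. So, after one of them is composed with an orthogonal map, the two collar charts extend to a product structure on the deleted part. We may thus replace that part by the standard cylinder $\Sp\times[0,1]$, attached through these charts, without changing the diffeomorphism type.

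If $h_+=\infty$, the collar chart extends to a diffeomorphism of the deleted part with $\Sp\times(0,\infty)$. We attach instead a disc with a fixed rotationally symmetric metric which is a product near the boundary. This adds one point to $M$.

We obtain a closed manifold $\overline M$ with $M\cong\overline M\setminus S$, where $S$ has at most $CQ$ points. Its metric has volume at most $CQ$. In charts of definite size it is uniformly equivalent to the Euclidean metric and has bounded $C^2$ coefficients. Hence $|\sec|\le C$ and $\inj\ge c$, and a dilation by a dimensional constant finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
The diffeomorphism type of $\overline M\setminus S$ depends only on that of $\overline M$ and on the cardinality of $S$. With $V=C(1+\Gamma)$, Theorem \ref{structure} and Lemma \ref{cheeger} give $N(n,\Gamma)\le(1+V)V^{CV}$. For $\Gamma\ge2$ this is at most $\Gamma^{C\Gamma}$.
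\end{proof}

\section{Minimal Submanifolds with Prescribed Topology}\label{s5}

Constants may now depend on $n$ and $m$. Fix $\alpha\in(0,1)$ and put
\[
\gamma=\tfrac32-n .
\]
Given a weight function $t$, the $C^{k,\alpha}_\mu$ norm of $w$ is the supremum over $x$ of $t(x)^{-\mu}$ times the scale invariant $C^{k,\alpha}$ norm of $w$ on $B_{ct(x)}(x)$. Normal fields are regarded as maps to $\RR^{n+m}$. The normal part of the linearized mean curvature is the Jacobi operator $\cL w=\Delta^\perp w+\sum\ang{A_{ij},w}A_{ij}$.

\subsection{The two building blocks}
The catenoid $\cC\subset\RR^{n+1}\subset\RR^{n+m}$ is the union of the graph $\cC^-$ of $U(|y|)$ and the graph $\cC^+$ of $2U(1)-U(|y|)$ over $\{|y|\ge1\}$, where
\begin{equation}\label{cat}
U(t)=\int_t^\infty\frac{ds}{\sqrt{s^{2n-2}-1}}=\frac{t^{2-n}}{n-2}+O(t^{4-3n}).
\end{equation}
We will attach $\cC^-$ to $X$ and leave $\cC^+$ free to tilt. With $t=|y|$, define spaces $\cX$ and $\cY$ of normal fields on $\cC$ by the following norms:
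\[
\begin{array}{c|c|c}
&\text{on }\cC^-&\text{on }\cC^+\\ \hline
\cX&\|w\|_{C^{2,\alpha}_\gamma}&\|w\|_{C^{2,\alpha}_1}+\|\nabla dw\|_{C^{0,\alpha}_{-3/2}}\\
\cY&\|E\|_{C^{0,\alpha}_{\gamma-2}}&\|E\|_{C^{0,\alpha}_{-3/2}}
\end{array}
\]
By Lemma \ref{jacobi}, $\cL:\cX\to\cY$ has a bounded right inverse.

The second block is the dilate $X_R$ of the given immersion of $X$ by a large factor $R$. As $R\to\infty$, its balls of any fixed radius become flat in every $C^k$ norm, uniformly in the center. Let $S^+\subset X_R$ be a maximal $10$-separated set. For each $p\in S^+$ choose a point $p'$ at a small distance $\lambda$ from $p$, and let $S$ consist of all the points $p$ and $p'$. Put $t=\min(1,d(\cdot,S))$. Near $p\in S$ let $y$ be the graph coordinate over the tangent plane at $p$. For a normal vector $b$ at $p$, let $\bar b$ be the normal part of the constant field $b$.

\begin{lemm}\label{bulk}
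There is $\lambda=\lambda(n,m)$ such that the following hold on $X_R\setminus S$, with $o(1)\to0$ as $R\to\infty$.
\begin{enumerate}
\item There is a linear map $G_0:C^{0,\alpha}_{\gamma-2}\to C^{2,\alpha}_\gamma$ with $\|G_0\|\le C$ and $\|\Delta^\perp G_0-\mathrm{Id}\|=o(1)$.
\item There is a normal field $u=O(t^{2-n})$ with $\Delta^\perp u=o(1)t^{-n}$ such that on $B_{\lambda/2}(p)$, for each $p\in S$,
\[
u=\frac{|y|^{2-n}}{n-2}\,\bar a_p+O(1),\qquad\tfrac12\le|a_p|\le2 .
\]
These estimates for $u$ hold in all scale invariant $C^k$ norms.
\end{enumerate}
\end{lemm}

\begin{proof}
For $p\in S$ let $k_p=\vartheta(|y|)|y|^{2-n}/(n-2)$. Its flat Laplacian on $\{y\ne0\}$ is a smooth function $\psi_p$, supported in $\{2\le|y|\le3\}$, with $\int\psi_p\,dy=n\omega_n$. We have $\Delta^\perp(k_p\bar b)=\psi_p\bar b+o(1)|b||y|^{-n}$.

For a normal field $w$, define the normal vector $b_p(w)$ at $p$ by $\ang{b_p(w),b}=\int\psi_p\ang{w,\bar b}$. Since $\psi_p$ has nonzero mean, the Poincar\'e inequality on the balls $B_{11}(p)$ gives, for large $R$,
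\[
q(w,w):=\int|\nabla^\perp w|^2+\sum_{p\in S^+}|b_p(w)|^2\ge c\int|w|^2 .
\]
So for each $E\in C^{0,\alpha}(X_R)$ there is a unique solution of
\[
\Delta^\perp w-\sum_{p\in S^+}\psi_p\overline{b_p(w)}=E .
\]
Let $\xi=e^{-\kappa d(x,\cdot)}$ for a point $x$ and a small fixed $\kappa>0$. Then $q(w,\xi^2w)\ge q(\xi w,\xi w)-C\kappa\int|\xi w|^2$. Testing the equation with $\xi^2w$ therefore gives $\|\xi w\|_{L^2}\le C\|\xi E\|_{L^2}$. For large $R$, volume comparison gives $\int\xi^2\le C$. As $x$ is arbitrary, interior estimates now yield
\[
\sup_p|b_p(w)|+\|w\|_{C^{2,\alpha}}\le C\|E\|_{C^{0,\alpha}},
\]
with $C$ independent of $R$ and $\lambda$. The field $G'E=w-\sum_{S^+}k_p\overline{b_p(w)}$ satisfies $\Delta^\perp G'E=E+o(1)\|E\|_{C^{0,\alpha}}t^{-n}$ away from $S$.

To prove (2), choose unit normals $e_p$ at the points of $S$ with $e_{p'}=-e_p+o(1)$. Then $E_0=\sum_S\psi_p\bar e_p$ has $C^k$ norms at most $C_k\lambda+o(1)$. Put $u=\sum_Sk_p\bar e_p-G'E_0$. Its coefficients satisfy $|a_p-e_p|\le C\lambda+o(1)$, and we fix $\lambda$ so that this is less than $\frac12$.

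For (1), recall that the flat Laplacian $C^{2,\alpha}_\gamma\to C^{0,\alpha}_{\gamma-2}$ on $\RR^n\setminus\{0\}$ is invertible, since $\gamma\notin\ZZ$. Use it to solve the flat equation on $\{|y|<\lambda/8\}$ near each $p\in S$, and cut the solution off in $\{|y|<\lambda/4\}$. Up to an error $o(1)$, the remaining right hand side is bounded in $C^{0,\alpha}(X_R)$, and we apply $G'$ to it. The result is bounded in $C^{2,\alpha}_\gamma$ because $\gamma<2-n$.
\end{proof}

\subsection{Gluing and counting}

\begin{proof}[Proof of Theorem \ref{realize}]
Let $\eps>0$ be small. We choose $R$ after $\eps$, so large that all errors caused by the curvature of $X_R$, including those in Lemma \ref{bulk}, are absorbed in the estimates below. All norms are suprema of local quantities, so the number of points of $S$ does not enter.

\emph{Step 1: an approximate solution.}
For $p\in S$ put $\eps_p=\eps|a_p|^{1/(n-1)}$. Let $\cC_p$ be the copy of $\eps_p\cC$ whose half $\cC_p^-$ is the graph of $\eps_pU(|y|/\eps_p)a_p/|a_p|$ over the affine tangent plane at $p$. Take the normal graph of $\eps^{n-1}u$ over $X_R$ with the discs $\{|y|<2\sqrt\eps\}$ removed. Take also the catenoids $\cC_p$, with the part $\{|y|>\sqrt\eps\}$ of $\cC^-_p$ removed. Over $\{\sqrt\eps\le|y|\le2\sqrt\eps\}$ the two graph functions differ by $O(\eps^{n-1})$, by \eqref{cat} and Lemma \ref{bulk}(2), and we join them with a cutoff function. The result is a complete immersion $f$ of a manifold $M\cong X\setminus S$, whose ends are the $\cC_p^+$.

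Extend $t$ by $|y|$ on the catenoids. Define $\cX_\eps$ and $\cY_\eps$ on $M$ by the norms $C^{2,\alpha}_\gamma$ and $C^{0,\alpha}_{\gamma-2}$ away from the ends, and by
\[
\eps_p^{-\gamma}\|w(\eps_p\,\cdot)\|_{\cX}\qquad\text{and}\qquad\eps_p^{2-\gamma}\|E(\eps_p\,\cdot)\|_{\cY}
\]
on $\cC_p$. The two definitions are uniformly equivalent on $\cC^-_p$.

The mean curvature $H$ of $f$ vanishes on the catenoids. The minimal surface operator of a graph $v$ is $\Delta v+O(|Dv|^2|D^2v|)$. Hence $H=O(\eps^{3n-3}t^{2-3n})$ on the graph of $\eps^{n-1}u$, and there is an additional term $O(\eps^{n-1}t^{-2})$ on the joining annuli. Multiplying by $t^{2-\gamma}=t^{n+1/2}$ and using $n\ge3$, we get
\begin{equation}\label{error}
\|H\|_{\cY_\eps}\le C\big(\eps^{2n-7/4}+\eps^{3n/2-7/4}\big)\le C\eps^{n-1/4}.
\end{equation}

\emph{Step 2: the linear problem.}
Split $E\in\cY_\eps$ by cutoff functions as $E_0+\sum_pE_p$. Here $E_p$ is supported in $\cC_p^+\cup(\cC_p^-\cap\{t\le\sqrt\eps\})$, and $E_0$ vanishes on the ends and where $t\le\sqrt\eps/2$. Let $G_p$ be the rescaled right inverse on $\cC_p$, and put
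\[
\tilde GE=\zeta_0G_0E_0+\sum_p\zeta_pG_pE_p .
\]
The cutoff $\zeta_p$ equals $1$ on the set just described, and falls to $0$ as $t$ increases to $\eps^{1/4}$ on the side of $X_R$. The cutoff $\zeta_0$ vanishes on the ends and for $t\le\eps^{3/4}$, and elsewhere equals $1$ for $t\ge\sqrt\eps/2$. Taking them to be functions of $\log t/\log\eps$, we make their scale invariant derivatives $O(1/|\log\eps|)$.

On $\supp\zeta_0$ the manifold $M$ is a graph over $X_R$, and on $\supp\zeta_p$ it is a graph over $\cC_p$. The scale invariant $C^4$ norms of these graphs tend to zero with $\eps$, and we identify normal bundles by orthogonal projection. So $\cL$ differs there by $o(1)$ from $\Delta^\perp$ and from the Jacobi operator of $\cC_p$ respectively, with no difference on the ends. The commutators with the cutoffs are $O(1/|\log\eps|)$. Hence $\|\cL\tilde G-\mathrm{Id}\|\le\frac12$ for small $\eps$, and $\cL$ has a right inverse $G:\cY_\eps\to\cX_\eps$ with $\|G\|\le C$.

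\emph{Step 3: the nonlinear problem.}
By the definition of the norms,
\begin{equation}\label{slope}
\|dw\|_{C^{0,\alpha}_0}\le C\eps^{\gamma-1}\|w\|_{\cX_\eps}=C\eps^{1/2-n}\|w\|_{\cX_\eps}.
\end{equation}
When this is small, $f+w$ is a complete immersion. It is minimal if and only if the projection of its mean curvature vector to the normal bundle of $f$ vanishes. That projection has the form $B(dw)(A+\nabla dw)$, where $B(dw)$ is a linear map depending smoothly on $df$ and $dw$. It equals $H+\cL w+\cQ(w)$, with
\[
\cQ(w)=\big(B(dw)-B(0)-B'(0)dw\big)A+\big(B(dw)-B(0)\big)\nabla dw .
\]
We have $A=O(t^{-1})$ on $M$, and $A=O(t^{-n})$ on $\cC$. So \eqref{slope} gives
\[
\|\cQ(w)-\cQ(w')\|_{\cY_\eps}\le C\eps^{1/2-n}\big(\|w\|_{\cX_\eps}+\|w'\|_{\cX_\eps}\big)\|w-w'\|_{\cX_\eps}.
\]
By \eqref{error}, the map $w\mapsto-G(H+\cQ(w))$ preserves a ball of radius $C\eps^{n-1/4}$ in $\cX_\eps$ and has Lipschitz constant $O(\eps^{1/4})$ there. Its fixed point $w$ has $|dw|\le C\eps^{1/4}$ and is smooth by elliptic regularity. So $f+w$ is a complete minimal immersion. On each of its finitely many ends the second fundamental form is at most $C(|A|+|\nabla dw|)=O(t^{-3/2})$. Hence its total curvature is finite.
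\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
There is a closed oriented non-arithmetic hyperbolic $3$-manifold $Y$ whose fundamental group maps onto the free group $F_2$; see \cite{Lu,BGLM}. The product $X$ of $Y$ with the $(n-3)$-torus is parallelizable, so it immerses in $\RR^{n+1}$ by Hirsch's theorem \cite{Hi}. Theorem \ref{realize} gives a complete minimal hypersurface $M_1\cong X\setminus S$ of total curvature $\Gamma_1\in(0,\infty)$. As $n\ge3$, we have $\pi_1(M_1)=\pi_1(Y)\times\ZZ^{n-3}$.

A subgroup $K\subset\pi_1(Y)$ of index $d$ determines a $d$-sheeted covering of $M_1$. This covering is a complete immersed minimal hypersurface with total curvature $d\Gamma_1$. Its fundamental group is $K\times\ZZ^{n-3}$, from which $K$ is recovered as the quotient by the center.

We count the groups $K$ as in \cite{BGLM}. There are $(d-1)!\,d!$ actions of $F_2$ on $\{1,\dots,d\}$ in which the first generator acts as a $d$-cycle. Each subgroup of index $d$ is the stabilizer of $1$ in exactly $(d-1)!$ transitive actions. So $F_2$, and hence $\pi_1(Y)$, has at least $d!$ subgroups of index $d$. By Mostow rigidity, two isomorphic ones in $\pi_1(Y)$ are conjugate by an isometry of $\mathbb H^3$, which must lie in the commensurator of $\pi_1(Y)$. By Margulis' theorem \cite{Mar}, a non-arithmetic lattice has finite index $k$ in its commensurator. So $K$ has at most $kd$ such conjugates, and there are at least $(d-1)!/k$ isomorphism classes. Taking $d=\lfloor\Gamma/\Gamma_1\rfloor$ gives $N_{\min}(n,\Gamma)\ge\Gamma^{c\Gamma}$ for large $\Gamma$.
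\end{proof}

\appendix

\section{The Jacobi Operator of the Catenoid}

\begin{lemm}\label{jacobi}
The operator $\cL:\cX\to\cY$ on $\cC$ has a bounded right inverse.
\end{lemm}

\begin{proof}
The normal bundle splits into parallel line bundles, on which $\cL=\Delta+V$ with $V=|A|^2$ or $V=0$. On both ends this operator differs from the flat Laplacian by terms of relative size $O(t^{2-2n})$. We use the Fredholm theory of Lockhart and McOwen \cite{LM}; see \cite{Ma} for H\"older spaces. For non-integer weights $\mu_\pm$ on $\cC^\pm$, the map
\[
\Delta+V:C^{2,\alpha}_{\mu_-,\mu_+}\to C^{0,\alpha}_{\mu_--2,\mu_+-2}
\]
is Fredholm. It is onto if no nonzero solution of $(\Delta+V)v=0$ is $O(t^{2-n-\mu_\pm})$ on $\cC^\pm$.

Take $(\mu_-,\mu_+)=(\gamma,\frac32)$. Let $v$ be a solution which is $O(t^{1/2})$ on $\cC^-$ and $O(t^{1/2-n})$ on $\cC^+$. Its coefficient $v_k$ along a spherical harmonic of degree $k$ solves
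\[
\Delta v_k+(V-\lambda_kt^{-2})v_k=0,\qquad\lambda_k=k(k+n-2).
\]
On each end, a nonzero solution of this ordinary differential equation is asymptotic to a nonzero multiple of $t^k$ or of $t^{2-n-k}$. For $k=0,1$, the decay on $\cC^+$ therefore forces $v_k=0$. For $k\ge2$ we get $v_k=O(t^{-n})$ on both ends. Horizontal translations of $\cC$ show that $\phi=t^{1-n}$ solves the equation with $k=1$ and $V=|A|^2$. Thus $\xi=v_k/\phi$ tends to zero on both ends and satisfies
\[
\operatorname{div}(\phi^2\nabla\xi)=\phi^2\big(|A|^2-V+(\lambda_k-\lambda_1)t^{-2}\big)\xi .
\]
By the maximum principle $\xi=0$. So $\Delta+V$ is onto for these weights, and it has a bounded right inverse.

Apply this inverse to $E\in\cY\subset C^{0,\alpha}_{\gamma-2,-1/2}$, and call the result $w$. On $\cC^+\cap\{t\ge2\}$ the flat Laplacian of $w$ lies in $C^{0,\alpha}_{-3/2}$, so it equals the flat Laplacian of some $w_1\in C^{2,\alpha}_{1/2}$. The difference $w-w_1$ is harmonic and $O(t^{3/2})$. It is therefore a linear function plus a bounded harmonic function. All these terms are controlled by $\|E\|_{\cY}$. Since $A=O(t^{-n})$ and $\nabla A=O(t^{-n-1})$, the corresponding normal field has $\cX$ norm at most $C\|E\|_{\cY}$.
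\end{proof}

\section{A Counting Lemma for Bounded Geometry}

The following is a quantitative form of Cheeger's finiteness theorem \cite{Ch}. The proof is the usual center of mass argument \cite{Ka}.

\begin{lemm}\label{cheeger}
For $V\ge2$, the closed connected $n$-manifolds with $|\sec|\le1$, $\inj\ge1$ and $\vol\le V$ have at most $V^{C(n)V}$ diffeomorphism types.
\end{lemm}

\begin{proof}
Let $\sigma=\sigma(n)$ be small, and let $p_1,\dots,p_\ell$ be a maximal $\sigma^2$-separated set. Then $\ell\le C(\sigma)V$, and each $p_a$ has at most $C(\sigma)$ others within distance $1$. Record $\ell$ and the integers $\lfloor\sigma^{-2}\min(1,d(p_a,p_b))\rfloor$. There are at most $V^{C(\sigma)V}$ possible records. We show that two manifolds $M,M'$ with the same record are diffeomorphic.

Define a measurable map $\iota:M\to M'$ by sending $p$ to $p_a'$, where $p_a$ is a net point nearest to $p$. It changes $\min(1,d)$ by at most $3\sigma^2$. For $x\in M$ let $\Phi(x)$ be the unique point $x'$ near $\iota(x)$ with
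\[
\int_M\vartheta\big(3d(x,p)/\sigma\big)\exp_{x'}^{-1}\iota(p)\,dp=0 .
\]
This center of mass depends smoothly on $x$, and $d(\Phi,\iota)\le2\sigma$.

Consider any sequence of such pairs with $\sigma\to0$, with base points $x$ and $\iota(x)$, and dilate both metrics by $\sigma^{-1}$. Both manifolds converge to $\RR^n$, and $\iota$ subconverges locally uniformly to an isometry $O$. By the comparison estimates for $d$ and $\exp^{-1}$, the defining equation converges, with its first derivatives in $x$ and $x'$, to a positive multiple of $Ox-x'=0$. So $\Phi\to O$ locally in $C^1$. Hence, for $\sigma$ small depending only on $n$, the map $\Phi$ is a local diffeomorphism which is injective on all balls of radius $10\sigma$. If $\Phi(x)=\Phi(\tilde x)$, then $d(\iota(x),\iota(\tilde x))\le4\sigma$, so $d(x,\tilde x)\le5\sigma$ and $x=\tilde x$. Thus $\Phi$ is a diffeomorphism.
\end{proof}

\end{document}
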